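\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\F{{\mathbf F}}
\def\osc{\mathop{\rm osc}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ {\it #2}\medskip}

\title{\bf A density criterion for divergence\\ of $(p(n),q(n))$-averages\\ of deterministic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that on a set of indices of positive upper density the sequences $p(n),q(n)$ are injective and their values form sets of zero Banach density. Then the averages
$$\frac1N\sum_{n=1}^N\mu(S^{p(n)}C\cap T^{q(n)}C)$$
diverge for some mixing automorphisms $S,T$ with simple singular spectrum and some set $C$. Ryzhikov obtained divergence when the gaps of both sequences tend to infinity. If the gaps of just one of them do, our condition is necessary and sufficient in the class of multiply mixing automorphisms of zero entropy, and for injective sequences we find the supremum of the oscillation. We also describe all injective $p,q$ for which the individual terms can be prescribed arbitrarily in this class. For $p(n)=n^2$, $q(n)=n^3$, divergence and non-recurrence occur already for skew products over any irrational rotation.
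\end{abstract}

\section{Introduction}

Frantzikinakis and Host \cite{F} proved that the averages of $S^nf\cdot T^{q(n)}g$ converge in $L_2$ if $S$ is deterministic (has zero entropy) and $q$ is a polynomial of degree at least 2. They asked what happens to convergence and recurrence for the iterates $n,n$ and $n^2,n^3$. Divergent examples for $n,n$ appeared in \cite{A}, \cite{H2}, \cite{R1}. Pairs of polynomials were treated in \cite{H1} (degrees at least 5) and \cite{K1} (degrees at least 2). Non-recurrence was obtained in \cite{R2}, \cite{R3} for $n,n$ and in \cite{K2} for polynomials.

Ryzhikov \cite{R2} posed the general problem: \emph{along which sequences of positive integers $p(n),q(n)\to\infty$, and for which deterministic $S,T$, is divergence possible?} Put
$$a_N=\frac1N\sum_{n=1}^N\mu(S^{p(n)}C\cap T^{q(n)}C),\qquad \osc a_N=\limsup a_N-\liminf a_N .$$
He showed that if both $p(n+1)-p(n)$ and $q(n+1)-q(n)$ tend to $+\infty$, then $a_N$ diverges for some non-mixing $S,T$ with simple singular spectrum.

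We replace this hypothesis by a density condition. Let $\bar d$ denote upper density. A set of integers has \emph{zero Banach density} if its intersections with intervals of length $L$ have $o(L)$ elements, uniformly in the position of the interval. Call $p$ \emph{thin on} $E\subset\N$ if $p$ is injective on $E$ and $p(E)$ has zero Banach density. Set
$$\Delta(p,q)=\sup\{\bar d(E)\,:\ p \mbox{ and } q \mbox{ are thin on } E\}.$$

\stat{Theorem 1.}{Let $p(n),q(n)\to\infty$ and $0<\theta<\Delta(p,q)$. There are conjugate Gaussian automorphisms $S,T$, which are mixing of all orders and have simple singular spectrum, and a set $C$ such that $\osc a_N\geq\theta/2$.}

Under the hypothesis of \cite{R2} we have $\Delta=1$. We also have $\Delta=1$ when $p=q$ lists the positive integers with ternary digits 0 and 1, although here the gaps do not tend to infinity on any set of indices of positive upper density.

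For the converse, say that $q$ has \emph{growing gaps on} $G\subset\N$ if $|q(n)-q(n')|\to\infty$ as distinct $n,n'\in G$ tend to infinity. Consider the condition

\medskip
(G) \emph{$\N$ is a finite union of sets, on each of which $p$ or $q$ has growing gaps.}

\medskip\noindent
It holds for an arbitrary $p$ if $q(n+1)-q(n)\to+\infty$. It also holds if $p,q$ are non-decreasing and the larger of their two $n$-th gaps tends to infinity: sort the indices according to which gap is larger.

\stat{Theorem 2.}{Let $p(n),q(n)\to\infty$ satisfy {\rm(G)}, and let $S,T$ be deterministic and mixing of all orders.

{\rm(a)} If $\Delta(p,q)=0$, then $\frac1N\sum_{n=1}^NS^{p(n)}f\cdot T^{q(n)}g\to0$ in $L_2$ for all bounded $f,g$ with zero mean. In particular, $a_N\to\mu(C)^2$ for every set $C$.

{\rm(b)} If $p,q$ are injective, then $\osc a_N\leq\Delta(p,q)/2$ for every set $C$.}

\stat{Corollary.}{Assume {\rm(G)}. In the class of deterministic automorphisms mixing of all orders, divergence of $a_N$ is possible if and only if $\Delta(p,q)>0$. For injective $p,q$ the supremum of $\osc a_N$ over this class equals $\Delta(p,q)/2$.}

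Some mixing assumption is needed in Theorem 2. Take $p(n)=n$, $q(n)=2^n$, $S=I$, let $T$ be the rotation by $\alpha$ and $C$ a half-circle. The terms of $a_N$ are $1/2-\|2^n\alpha\|$, and their averages diverge for a suitable $\alpha$. According to the preprint \cite{O}, mixing implies mixing of all orders; we do not use this. The case where $\Delta=0$ and (G) fails is not settled here; see \S7.

The next criterion requires no condition on the gaps.

\stat{Theorem 3.}{For injective sequences $p,q$ of non-zero integers the following are equivalent.

{\rm(i)} The sets $p(\N)$ and $q(\N)$ have zero Banach density.

{\rm(ii)} There are a deterministic automorphism $S$, mixing of all orders, and a set $C$ of measure $1/2$ such that for any numbers $c_n\in[0,1/2]$ some conjugate $T$ of $S$ satisfies
$$\mu(S^{p(n)}C\cap T^{q(n)}C)=c_n\quad\mbox{for all } n\geq1.\eqno(1)$$

{\rm(iii)} For any $c_n\in\{0,1/2\}$, equality {\rm(1)} holds for some set $C$ of measure $1/2$ and some deterministic $S,T$ mixing of all orders.}

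The choice $c_n=0$ gives non-recurrence. This contains the non-linear case of \cite{K2} and answers, for sequences satisfying (i), a question from \cite{R3}. Patterns of zero and non-zero terms were prescribed earlier in \cite[Proposition 1.4]{F} for positive entropy, and in \cite{H1} for zero entropy, polynomials of degree at least 5 and large $n$.

Huang, Shao and Ye \cite{H1} asked for distal examples. In \cite{F} skew products on the 2-torus were singled out as an open case for $n^2,n^3$.

\stat{Theorem 4.}{Let $p,q$ be increasing sequences of positive integers whose gaps tend to infinity, and let $\alpha$ be irrational. There is an ergodic skew product $S(x,y)=(x+\alpha,y+\varphi(x))$ on $\T^2$ such that, with $C=\{0\leq y<1/2\}$, for any $c_n\in[0,1/2]$ some conjugate $T$ of $S$ satisfies {\rm(1)}.}

All automorphisms act on a Lebesgue probability space $(X,\mu)$, and $Sf=f\circ S^{-1}$. We write $|I|$ for the number of points of an integer interval $I$.

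\section{Construction of the spectral measure $\sigma$}

\head{Gaussian automorphisms.} We recall the standard facts (see \cite[Ch.~14]{CFS}). Realize a separable real Hilbert space $H$ as a generating space of centered Gaussian variables. Each orthogonal operator $W$ on $H$ induces an automorphism $\widetilde W$, which takes the set $\{\eta>0\}$ to $\{W\eta>0\}$, and $W\mapsto\widetilde W$ is a homomorphism. For unit vectors $\eta,\eta'$,
$$\mu(\eta>0,\ \eta'>0)=\frac14+\frac1{2\pi}\arcsin\langle\eta,\eta'\rangle.\eqno(2)$$

A symmetric probability measure $\sigma$ on the circle $|z|=1$ defines an orthogonal operator $U$ with a cyclic vector $\xi$ such that $\langle U^k\xi,\xi\rangle=\hat\sigma(k)$. As a unitary operator, $\widetilde U$ is $\mathbf1\oplus U\oplus U^{\odot2}\oplus\dots$, where $U^{\odot k}$ is multiplication by $z_1\cdots z_k$ on the symmetric functions in $L_2(\sigma^{\otimes k})$. If $\hat\sigma(k)\to0$, then $\sigma$ is continuous and $\widetilde U$ is mixing of all orders. Singular spectrum implies zero entropy.

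\head{Riesz products.} By a polynomial we mean a Laurent polynomial on the circle; its degree is the largest modulus of an exponent. Let $\mathcal X$ be the set of polynomials whose coefficients are non-negative rationals with sum 1. Fix a sequence $\chi_j\in\mathcal X$ in which each element of $\mathcal X$ occurs with positive density. Put
$$t_j=1/\ln(j+9)<1/2,\qquad \psi_j=t_j\chi_j.$$
The parameters of the construction are integers $m_j$ such that
$$m_j>4K_j,\qquad K_j:=\deg\psi_j+\sum_{i<j}(m_i+\deg\psi_i).$$
Note that $K_{j+1}\geq K_j+m_j$. Define
$$F_0=1,\qquad F_j=F_{j-1}\,\bigl(1+\psi_jz^{m_j}+\overline{\psi_j}\,z^{-m_j}\bigr).$$

The function $F_j$ is positive and has non-negative symmetric coefficients. The exponents of $F_j-F_{j-1}$ lie in
$$D_j=\{k\,:\ m_j-K_j\leq|k|\leq m_j+K_j\}.$$
These sets are disjoint, and $|k|>3K_j$ on $D_j$. Hence the $F_j$ are probability densities, and they converge weakly to a symmetric measure $\sigma$ with
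$$\hat\sigma(k)=\hat F_{j-1}(k)\quad\mbox{for } |k|\leq3K_j.\eqno(3)$$
The coefficients of $F_{j-1}\psi_j$ do not exceed $t_j$. So $0\leq\hat\sigma\leq t_j$ on $D_j$, and $\hat\sigma=0$ outside $\{0\}\cup\bigcup_jD_j$.

\stat{Lemma 1.}{The automorphism $\widetilde U$ is mixing of all orders and has simple singular spectrum.}

Mixing Gaussian automorphisms with simple spectrum are known. The proof below adapts the method of polynomial limits (cf.\ \cite{R2}, \cite{R4}); we need it because it leaves the $m_j$ free.

\head{Proof.} Mixing follows from $t_j\to0$. If $\deg h\leq K_j$, then
$$\int z^{-m_j}h\,d\sigma=\int z^{-m_j}hF_j=\int\psi_jhF_{j-1}=\int\psi_jh\,d\sigma,\eqno(4)$$
the middle integrals being Lebesgue ones. The outer equalities follow from (3), and the middle one from $m_j>2K_j$.

Fix $l\geq1$ and consider in $L_2(\sigma^{\otimes l})$ the functions
$$Y_j=(z_1\cdots z_l)^{-m_j}-\psi_j^{\otimes l},\qquad |Y_j|\leq2.$$
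By (4), $\int Y_j\,h^{\otimes l}\,d\sigma^{\otimes l}=0$ whenever $\deg h\leq K_j$. For $i<j$ the function $\overline{Y_i}$ is a difference of two such $h^{\otimes l}$. Thus the $Y_j$ are pairwise orthogonal.

Fix $k\leq l$ and $\chi\in\mathcal X$. Let $\sum'$ denote summation over $j\leq J$ with $\chi_j=\chi$. Put
$$\Sigma_J=\sum{}'\,t_j^{2k},\qquad G_J(z)=\Sigma_J^{-1}\sum{}'\,t_j^kz^{-m_j}.$$
Then $\Sigma_J\to\infty$, and
$$G_J(z_1\cdots z_l)=\Bigl(\Sigma_J^{-1}\sum{}'\,t_j^{k+l}\Bigr)\chi^{\otimes l}+\Sigma_J^{-1}\sum{}'\,t_j^kY_j .$$
The last term has norm at most $2\Sigma_J^{-1/2}$. So the left side tends to $\chi^{\otimes k}$ if $l=k$, and to 0 if $l>k$.

Consequently the cyclic space of the constant 1 under $U^{\odot k}$ contains every $\chi^{\otimes k}$. It therefore contains $(s_1z^{e_1}+\dots+s_kz^{e_k})^{\otimes k}$ for all integers $e_i$ and positive rationals $s_i$. Hence it contains the coefficient of $s_1\cdots s_k$, which is the symmetrization of $z_1^{e_1}\cdots z_k^{e_k}$. So $U^{\odot k}$ has simple spectrum, of type $\sigma^{*k}$.

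Now take $\chi=1$. Then $G_J\to1$ in $L_2(\sigma^{*k})$, while $G_J\to0$ in $L_2(\sigma^{*l})$ for $l>k$ and in $L_2$ of the Lebesgue measure. Passing to almost everywhere convergent subsequences, we see that the continuous measures $\sigma^{*k}$ are singular and mutually singular. \hfill$\square$

\head{Parameters of $\sigma$.} We now adapt the $m_j$ to the sequences.

\stat{Lemma 2.}{Let $p,q$ be thin on $E$ and $0<\theta<\bar d(E)$. One can choose the $m_j$ and a set $E'\subset E$ with $\bar d(E')\geq\theta$ so that each of the systems
$$\{\xi\}\cup\{U^{p(n)}\xi:n\in E'\},\qquad\{\xi\}\cup\{U^{q(n)}\xi:n\in E'\}$$
is orthonormal and has an infinite-dimensional orthogonal complement.}

\head{Proof.} Put $\delta=\bar d(E)-\theta$, $P=\{0\}\cup p(E)$, $Q=\{0\}\cup q(E)$. Let $\omega(L)=o(L)$ bound the number of points of each of $P,Q$ in an interval of length $L$. For $k\in\Z$ set
$$E(k)=\{n\in E\,:\ p(n)-k\in P\ \mbox{ or }\ q(n)-k\in Q\}.$$
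Choose an infinite set $\mathcal N$ such that, as $N\to\infty$ in $\mathcal N$, the density of $E$ in $[1,N]$ tends to $\bar d(E)$ and the density of each $E(k)$ tends to some $\rho(k)$.

A given $n$ lies in $E(k)$ for at most $2\omega(|I|)$ values of $k$ in an interval $I$. Hence $\sum_{k\in I}\rho(k)\leq2\omega(|I|)$. For fixed $K$ the mean of $\sum_{|i|\leq K}(\rho(m+i)+\rho(-m+i))$ over $m\in[M,2M)$ is therefore at most $4(2K+1)\omega(M)/M$, which tends to 0.

Start with $N_0=1$. At stage $j$ the last estimate allows us to choose $m_j>4K_j$ with
$$\sum_{k\in D_j}\rho(k)<\delta2^{-j},\qquad m_j-K_j>\max_{n\leq N_{j-1}}\max(p(n),q(n)).$$
Let $E_j$ be the union of the sets $E(k)$ over $k\in D_1\cup\dots\cup D_j$. Choose $N_j\in\mathcal N$ with $N_j>jN_{j-1}$ and $|E_j\cap[1,N_j]|<\delta N_j$. The set
$$E'=\bigcup_j\,(E\setminus E_j)\cap(N_{j-1},N_j]$$
has upper density at least $\theta$.

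Let $n\in E'\cap(N_{j-1},N_j]$, and let $k$ be either $p(n)$ or $p(n)-p(n')$ with $n'\in E'$, $n'<n$. Then $k\neq0$. Since $n\in E(k)$ and $n\notin E_j$, we have $k\notin D_1\cup\dots\cup D_j$. Since $|k|<m_{j+1}-K_{j+1}$, the number $k$ lies in no later $D_i$. Thus $\hat\sigma(k)=0$, and the same argument applies to $q$.

Finally, delete from $E'$ an infinite subset of density zero. This makes both complements infinite-dimensional. \hfill$\square$

\section{Proof of Theorem 1}

Choose $E$ with $\bar d(E)>\theta$ on which $p,q$ are thin, and apply Lemma 2. Put $S=\widetilde U$ and $C=\{\xi>0\}$.

\head{Definition of $T$.} As in Austin's example \cite{A}, we conjugate by an orthogonal operator that changes signs. For $s\in\{-1,1\}^{E'}$ define $W_s$ by
$$W_s\xi=\xi,\qquad W_sU^{q(n)}\xi=s_nU^{p(n)}\xi\quad(n\in E').$$
On the orthogonal complement of the second system let $W_s$ be an isometry onto the complement of the first, the same for all $s$. Put $T=\widetilde W_sS\widetilde W_s^{-1}$.

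Then $T^{q(m)}C=\{W_sU^{q(m)}\xi>0\}$. By (2), the averages for this $T$ are
$$a_N(s)=\frac14+\frac1{2\pi N}\sum_{m=1}^N\arcsin r_m(s),\qquad r_m(s)=\langle U^{p(m)}\xi,W_sU^{q(m)}\xi\rangle.$$
Expanding in the two orthonormal systems gives
$$r_m(s)=b_m+\sum_{n\in E'}s_n\,\hat\sigma(p(m)-p(n))\,\hat\sigma(q(m)-q(n)),\eqno(5)$$
where $b_m$ does not depend on $s$. The series converges absolutely by Bessel's inequality, so $a_N(s)$ is continuous in $s$.

\head{Completion of the proof.} Let $s^+$ and $s^-$ be the constant sequences $1$ and $-1$. We know nothing about the indices $m\notin E'$, but $\hat\sigma\geq0$, so (5) gives $r_m(s^+)\geq r_m(s^-)$ for every $m$. For $m\in E'$ we have $r_m(s^\pm)=\pm1$. Hence
$$a_N(s^+)-a_N(s^-)\geq\frac{|E'\cap[1,N]|}{2N}.$$
Along some sequence $N_i\to\infty$ we thus have $a_{N_i}(s^\pm)\to a^\pm$, where $a^+-a^-\geq\theta/2$.

Since $p(m)\to\infty$ and $\hat\sigma(k)\to0$, a change of finitely many signs changes $r_m(s)$ by $o(1)$ as $m\to\infty$. So it does not affect these two limits. It follows that for each $k$ and each choice of $\pm$ the open set
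$$\{s\,:\ |a_N(s)-a^\pm|<1/k\ \mbox{ for some } N>k\}$$
is dense. By Baire's theorem some $s$ lies in all these sets. Both $a^+$ and $a^-$ are limit points of $a_N(s)$. Together with Lemma 1 this proves the theorem. \hfill$\square$

\section{Proof of Theorem 2}

As in \cite{F}, the reason for convergence is that a deterministic process cannot correlate with an independent one. We need a local form of this principle.

Fix real functions $f,g$ with zero mean and $|f|,|g|\leq1$, and fix $\delta\in(0,1)$. For a real function $h$ with $|h|\leq1$ put
$$E_h=\Bigl\{n\,:\ \Bigl|\int h\cdot S^{p(n)}f\cdot T^{q(n)}g\,d\mu\Bigr|>\delta\Bigr\}.$$

\stat{Lemma 3.}{Let $S$ be deterministic, let $T$ be mixing of all orders, and let $q$ have growing gaps on $G$. There is a function $\omega(L)=o(L)$ such that for all $h$ and all intervals $I$
$$|\{n\in E_h\cap G\,:\ p(n)\in I\}|\leq\omega(|I|).$$}

\head{Proof.} The mean of $f$ plays no role here. Approximating $f$ uniformly and halving $\delta$, we may assume that $f$ takes finitely many values. Fix $\beta\in(0,1)$ and put $\lambda=\delta/3$, $\eta=\lambda^2\beta/4$. Let $L>1/\beta$ be large and $K=\lceil\beta L\rceil$.

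For $|I|=L$ the vector $(S^if)_{i\in I}$ has entropy $H_L=o(L)$. Its values of probability less than $e^{-\eta L}$ have total probability at most $H_L/(\eta L)$. So for large $L$ this vector takes at most $e^{\eta L}$ values outside a set of measure $\lambda$.

By multiple mixing there is $n_0=n_0(K)$ with the following property. For distinct $n_1,\dots,n_K\in G$ greater than $n_0$, the functions $v_i=T^{q(n_i)}g$ satisfy $|\int\prod_{i\in F}v_i\,d\mu|\leq2^{-K}$ for all non-empty $F\subset\{1,\dots,K\}$. Then for constants $b_i\in[-1,1]$ convexity gives
$$\int e^{\lambda\sum b_iv_i}d\mu\leq\int\prod_i(\cosh\lambda+b_iv_i\sinh\lambda)\,d\mu\leq2\cosh^K\lambda\leq2e^{\lambda^2K/2}.$$
By Markov's inequality,
$$\mu\Bigl(\Bigl|\sum b_iv_i\Bigr|>\lambda K\Bigr)\leq4e^{-\lambda^2K/2}\leq4e^{-2\eta L}.$$

Suppose also that all $p(n_i)$ lie in $I$, and let $s_i=\pm1$. Outside a set of measure $\lambda$ the vector $(s_iS^{p(n_i)}f)_i$ takes at most $e^{\eta L}$ values. Applying the last estimate to each of them, we get for large $L$
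$$\int\Bigl|\sum_is_i\,S^{p(n_i)}f\cdot v_i\Bigr|\,d\mu\leq K(2\lambda+4e^{-\eta L})<\delta K.$$
If all $n_i$ belonged to $E_h$, a suitable choice of the $s_i$ would make this integral greater than $\delta K$.

Fix one such $L$. Cutting an interval $I'$ into pieces of length $L$, we see that at most $n_0+K(|I'|/L+1)$ indices $n\in E_h\cap G$ have $p(n)\in I'$. This bound does not depend on $h$, and $K/L\leq2\beta$. Since $\beta$ is arbitrary, the lemma follows. \hfill$\square$

\head{Completion of the proof.} If $q$ has growing gaps on $G$, the bound of Lemma 3 obviously holds with $q(n)\in I$ in place of $p(n)\in I$. Apply the lemma to each set from (G), exchanging $(S,p,f)$ and $(T,q,g)$ when necessary. We obtain an integer-valued $\omega(L)=o(L)$ such that for all $h$ and $I$
$$|\{n\in E_h:p(n)\in I\}|\leq\omega(|I|),\qquad|\{n\in E_h:q(n)\in I\}|\leq\omega(|I|).\eqno(6)$$

(a) Let $A_N=\frac1N\sum_{n\leq N}S^{p(n)}f\cdot T^{q(n)}g$. Suppose that $\|A_N\|_1>2\delta$ for infinitely many $N$. For such $N$ and $h={\rm sign}\,A_N$ we have $|E_h\cap[1,N]|>\delta N$.

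Choose such numbers $N_k$ inductively, with corresponding functions $h_k$. Let $M_k$ be the maximum of $p$ and $q$ on $[1,N_k]$, and $M_0=0$. Put
$$E^{(k)}=\{n\in E_{h_k}\cap[1,N_k]\,:\ p(n),q(n)>M_{k-1}+k\}.$$
By (6) the last restriction removes at most $2\omega(M_{k-1}+k)$ indices. So $|E^{(k)}|\geq\delta N_k/2$ if $N_k$ is large enough, and $E=\bigcup E^{(k)}$ has positive upper density.

The sets $p(E^{(k)})$ are separated by gaps tending to infinity. Hence a sufficiently remote interval of length $L$ contains at most $\omega(L)$ points of $p(E)$, and $p(E)$ has zero Banach density. Moreover, $p$ takes each value at most $\omega(1)$ times on $E$. The same is true of $q$. Thus $E$ splits into at most $\omega(1)^2$ sets on which both sequences are thin. One of these sets has positive upper density, so $\Delta>0$.

Therefore $\Delta=0$ implies $\|A_N\|_1\to0$, and $\|A_N\|_2\to0$ since $|A_N|\leq1$.

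(b) Take $f=g=1_C-\mu(C)$ and $h=1$. By (6), $p$ and $q$ are thin on $E_h$, so $\bar d(E_h)\leq\Delta$. The numbers
$$\int S^{p(n)}f\cdot T^{q(n)}g\,d\mu=\mu(S^{p(n)}C\cap T^{q(n)}C)-\mu(C)^2$$
lie in an interval $[-x,y]$, where $x,y\geq0$ and $x+y=\min(\mu(C),1-\mu(C))\leq1/2$. For $n\notin E_h$ their modulus is at most $\delta$. Hence $\osc a_N\leq(x+y)\Delta+2\delta$, and we let $\delta\to0$. \hfill$\square$

\section{Non-recurrence and prescribed correlations}

We prove Theorem 3. The first step is the conjugation used for Bernoulli shifts in \cite[Proposition 1.4]{F}, which goes back to an example of Furstenberg. Call a sequence of sets of measure $1/2$ \emph{free} if these sets and some continuously distributed random variable are jointly independent.

\stat{Lemma 4.}{Suppose that both sequences $C,S^{p(1)}C,S^{p(2)}C,\dots$ and $C,S^{q(1)}C,S^{q(2)}C,\dots$ are free. Then for any $c_n\in[0,1/2]$ some conjugate $T$ of $S$ satisfies {\rm(1)}.}

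\head{Proof.} Take the continuous variable attached to the first sequence. From it construct sets $D_n$ of measure $1-2c_n$ and another continuous variable, all jointly independent. Put $C_n=S^{p(n)}C\bigtriangleup D_n$. Then $C,C_1,C_2,\dots$ is free, and $\mu(S^{p(n)}C\cap C_n)=c_n$.

The partition generated by a free sequence has non-atomic conditional measures. By Rokhlin's theorem \cite{Ro}, such a partition has an independent complement. So $X$ is isomorphic to $\{0,1\}^{\N}\times[0,1]$, with the sets of the sequence becoming the coordinate cylinders. Hence there is an automorphism $\Phi$ with $\Phi C=C$ and $\Phi S^{q(n)}C=C_n$. For $T=\Phi S\Phi^{-1}$ we get $T^{q(n)}C=C_n$. \hfill$\square$

\medskip
Applied to $P=\{0\}\cup p(\N)\cup q(\N)$, the next lemma gives (i)$\Rightarrow$(ii).

\stat{Lemma 5.}{For every $P\subset\Z$ of zero Banach density there are a deterministic automorphism $S$, mixing of all orders, and a set $C$ such that the sets $S^mC$, $m\in P$, form a free sequence.}

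This is a measure-theoretic counterpart of the known description of interpolation sets for zero topological entropy \cite{P}, \cite{KL}. The proof uses the Gilbert--Varshamov greedy argument from coding theory.

\head{Blocks.} Let $R$ be a deterministic automorphism of a non-atomic space $(Z,\nu)$ which is mixing of all orders, for example the one from Lemma 1. Choose sets $Z=B_0\supset B_1\supset\dots$ of positive measure such that all return times to $B_j$ are at least $j$.

For almost every $z$ the times $m$ with $R^mz\in B_j$ cut $\Z$ into finite intervals $[m,m')$, which we call the $j$-blocks of $z$. The 0-blocks are points. A $j$-block has length at least $j$ and is a union of $(j-1)$-blocks. Put
$$w(L)=[\sqrt L\,]+\max_{|I|=L}|P\cap I|=o(L).$$

\head{Codes.} The weight of a vector over $\F_2$ is the number of its non-zero coordinates. To each $j$-block $I$ we attach a subspace $W_{j,I}\subset\F_2^I$, starting with $W_{0,I}=0$.

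For $j\geq1$ let $W'$ be the direct sum of the spaces $W_{j-1,I'}$ over the $(j-1)$-blocks $I'\subset I$. Let $W_{j,I}$ be a maximal subspace containing $W'$ such that all vectors of $W_{j,I}\setminus W'$ have weight greater than $w(|I|)$. We select it by a fixed translation-invariant rule depending only on $I$ and $W'$.

By maximality, every coset of $W_{j,I}$ contains a vector of weight at most $w(|I|)$; otherwise we could add this coset to the subspace. Hence
$$|\F_2^I/W_{j,I}|\leq\sum_{i\leq w(|I|)}\binom{|I|}{i}\leq e^{\eta_j|I|},\eqno(7)$$
where the constants $\eta_j$ tend to 0.

Let $W_j(z)$ be the direct sum of the spaces $W_{j,I}$ over all $j$-blocks of $z$. These spaces of finitely supported vectors increase with $j$; denote their union by $W(z)$. The construction gives the following property.

\medskip
$(*)$ \emph{If $j\geq1$ and $v\in W_j(z)$ has weight at most $w(|I|)$ in each $j$-block $I$, then $v\in W_{j-1}(z)$.}

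\head{Definition of $S$.} For a finitely supported $v$ and $x\in\F_2^{\Z}$ put $e_v(x)=(-1)^{\sum v_mx_m}$. Let $\lambda_z$ be the Haar measure of the annihilator of $W(z)$ in $\F_2^{\Z}$. Then $\int e_v\,d\lambda_z$ equals 1 if $v\in W(z)$, and 0 otherwise.

Let $v^n$ be the translate of $v$ by $n$. We have $v^n\in W(z)$ if and only if $v\in W(R^nz)$. So the formula
$$S^{-1}(z,x)=(Rz,\tau x),\qquad(\tau x)_m=x_{m+1},$$
defines an automorphism preserving $\mu=\int\delta_z\times\lambda_z\,d\nu(z)$. Put $C=\{x_0=0\}$; then $S^mC=\{x_m=0\}$.

\head{Independence.} By $(*)$, a vector of $W(z)$ supported in $P$ lies in $W_0(z)=0$. So under each $\lambda_z$ the coordinates $x_m$, $m\in P$, are independent fair bits. They are therefore independent of $z$ as well, and the sequence $S^mC$, $m\in P$, is free.

\head{Entropy.} By (7), under $\lambda_z$ the restriction of $x$ to a $j$-block $I$ takes at most $e^{\eta_j|I|}$ values. The interval $[0,N)$ consists of $j$-blocks and at most two end pieces, whose expected length is $o(N)$. The Abramov--Rokhlin formula gives
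$$h(S)=h(R)+\lim_N\frac1N\int H_{\lambda_z}(x_0,\dots,x_{N-1})\,d\nu(z)\leq\eta_j .$$
Hence $h(S)=0$.

\head{Mixing.} It suffices to consider functions $f_i=\phi_i(z)e_{v_i}(x)$, $i=1,\dots,r$, with bounded $\phi_i$. Let $k$ be the sum of the weights of the $v_i$, and put $j=k^2$. By $(*)$, every vector of $W(z)$ of weight at most $k$ lies in $W_j(z)$.

Let all distances $|n_i-n_{i'}|$, $i\ne i'$, tend to infinity. With probability tending to 1, no $j$-block meets the supports of two of the vectors $v_i^{n_i}$. In that case their sum lies in $W(z)$ if and only if each of them does. Putting $\phi_i'(z)=\phi_i(z)1_{\{v_i\in W(z)\}}$, we obtain
$$\int\prod_iS^{n_i}f_i\,d\mu=\int\prod_i\phi_i'(R^{n_i}z)\,d\nu+o(1)\ \to\ \prod_i\int\phi_i'\,d\nu=\prod_i\int f_i\,d\mu .$$
Lemma 5 is proved. \hfill$\square$

\head{Necessity.} The implication (ii)$\Rightarrow$(iii) is trivial. Assume that (i) fails, say for $p$. Then there is $\beta>0$ such that for every $K$ there are infinitely many disjoint $K$-tuples $(n_1,\dots,n_K)$ of distinct indices whose $p$-values lie in an interval of length $\lceil K/\beta\rceil$.

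Pass to a subsequence of the $K$-tuples along which each difference $p(n_i)-p(n_{i'})$ is constant, and each difference $q(n_i)-q(n_{i'})$ is constant or tends to infinity in modulus. Thinning further, we make the tuples for all $K$ pairwise disjoint. Choose signs $s_n$ so that, for every $K$, each of the $2^K$ sign patterns occurs on infinitely many $K$-tuples. Put $c_n=(1+s_n)/4$.

Suppose that $S,T,C$ are as in (iii), and let $f=2\cdot1_C-1$. Then (1) means that $S^{p(n)}f=s_nT^{q(n)}f$. For a non-empty $F\subset\{1,\dots,K\}$ this gives
$$\int\prod_{i\in F}S^{p(n_i)}f\,d\mu=\prod_{i\in F}s_{n_i}\cdot\int\prod_{i\in F}T^{q(n_i)}f\,d\mu .$$
Along the $K$-tuples the left side is constant. The integral on the right converges, by multiple mixing. The product of signs takes both values infinitely often. So the left side is zero.

Thus the $K$ sets $S^{p(n_i)}C$ are independent. Letting $K\to\infty$ gives $h(S)\geq\beta\ln2$, a contradiction. Theorem 3 is proved. \hfill$\square$

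\section{Distal examples}

We prove Theorem 4. The cocycle will be a sum of functions that are independent along long pieces of orbits, an idea used for local limit theorems in \cite{KV}, \cite{K1}. Write $\T={\mathbf R}/\Z$, $Rx=x-\alpha$, and put $p(0)=q(0)=0$.

\head{Parameters.} Let $B_j=[0,2^{-j})\subset\T$, $j\geq0$. Choose $l_j$, with $l_0=1$, so that any $l_j$ consecutive points of an orbit of $R$ include a point of $B_j$. Choose positive integers $M_0<M_1<\dots$ so that $p(n)>M_j$ implies $p(n)-p(n-1)\geq l_{j+1}$, and likewise for $q$.

Cut $B_j$ into finitely many arcs, each containing at most one of any $M_j$ consecutive points of an orbit. We say that these arcs have level $j$. List all arcs as $J_1,J_2,\dots$ in non-decreasing order of level, and put $M(i)=M_j$ if $J_i$ has level $j$. Every point except 0 lies in finitely many arcs.

\head{Definition of the cocycle.} We define functions $u_i:\T\to\F_2$ by induction. Let $\mathcal P_i$ be the partition generated by the functions
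$$1_{J_k}\circ R^m\ \ (k\geq1),\qquad u_k\circ R^m\ \ (k<i),\qquad\mbox{where } |m|\leq M(i).$$
It is countable mod 0. Let $u_i=1$ on exactly one half, in measure, of each atom of $\mathcal P_i$ contained in $J_i$, and let $u_i=0$ elsewhere. Put $u=\sum_iu_i$ and $u^{(m)}=\sum_{0\leq t<m}u\circ R^t$.

We claim that the $u^{(p(n))}$, $n\geq1$, are independent fair bits. It suffices to prove this for their increments. So we must show that
$$\int(-1)^{\sum_{t\in F}u(R^tx)}\,dx=0\eqno(8)$$
for every non-empty finite union $F$ of the intervals $[p(n-1),p(n))$.

Let $n$ correspond to the last interval in $F$, and let $j$ be the least index with $p(n)\leq M_j$. Then $F\subset[0,M_j)$, and $F$ contains $l_j$ consecutive integers. For almost every $x$ there is a largest $i$ such that $R^tx\in J_i$ for some $t\in F$. The level of $J_i$ is at least $j$, so $M(i)\geq M_j$ and this $t$ is unique.

On the set $\Omega_{i,t}$ of points with given $i$ and $t$, the exponent in (8) equals
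$$u_i(R^tx)+\sum_{k<i}\sum_{t'\in F}u_k(R^{t'}x).$$
In the variable $x'=R^tx$, the set $\Omega_{i,t}$ becomes a union of atoms of $\mathcal P_i$ contained in $J_i$, and the double sum is constant on each atom. By the choice of $u_i$, the integral over $\Omega_{i,t}$ vanishes. This proves (8). The same argument applies to $q$.

\head{Completion of the proof.} Regard $u/2$ as a function with values in $\{0,1/2\}\subset\T$, and define
$$S^{-1}(x,y)=(x-\alpha,\ y+\gamma+u(x)/2).$$
Then $S$ has the required form. It is ergodic unless $e^{2\pi ik\gamma}(-1)^{ku}$ is a multiplicative coboundary over $R$ for some $k\neq0$. For a fixed $k$, two such values of $e^{2\pi ik\gamma}$ differ by a factor which is an eigenvalue of $R$. So we can choose $\gamma$ outside a countable set and make $S$ ergodic.

The second coordinate of $S^{-m}(x,y)$ is $y+m\gamma+u^{(m)}(x)/2$. Hence, for each fixed $y$, the sets $S^{p(n)}C$ are independent events of probability $1/2$. So they are jointly independent of $y$. The variable $y$ determines the set $C$ and the continuous variable $2y$ mod 1, which are independent of each other. Thus $C,S^{p(1)}C,S^{p(2)}C,\dots$ is free, and so is the corresponding sequence for $q$. It remains to apply Lemma 4. \hfill$\square$

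\section{The remaining case}

If $\Delta=0$ and (G) fails, we have no criterion for the divergence of $a_N$. Both answers occur already for sequences with bounded gaps.

For $p(n)=q(n)=n$, Austin \cite{A} obtains divergence with any ergodic Gaussian automorphism, in particular with the one from Lemma 1.

Now let $p(n)=n$, and let the gaps $\kappa_n=q(n+1)-q(n)$ form a normal sequence in the alphabet $\{1,2\}$. Let $S$ be deterministic and $T$ mixing. Average the distributions of $(S^{-n}x,\tau^n\kappa,T^{-q(n)}x)$ over $n\leq N$. Every limit point is a joining of $S^{-1}$ with the skew product $(\kappa,x)\mapsto(\tau\kappa,T^{-\kappa_0}x)$ over the Bernoulli shift. By Meilijson's theorem \cite{M}, this skew product is a $K$-automorphism, so it is disjoint from $S^{-1}$. Hence $a_N\to\mu(C)^2$.

A criterion for this case must therefore use finer information about the gaps than their size.

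\begin{thebibliography}{99}
\bibitem{F} N. Frantzikinakis, B. Host, Multiple recurrence and convergence without commutativity, J. Lond. Math. Soc. (2) 107 (2023), 1635--1659.
\bibitem{A} T. Austin, Non-convergence of some non-commuting double ergodic averages, arXiv:2407.08630.
\bibitem{H2} W. Huang, S. Shao, X. Ye, A counterexample on multiple convergence without commutativity, arXiv:2407.10728.
\bibitem{R1} V.V. Ryzhikov, Non-commuting automorphisms with divergent ergodic averages, arXiv:2407.13741.
\bibitem{H1} W. Huang, S. Shao, X. Ye, A counterexample on polynomial multiple convergence without commutativity, arXiv:2301.12409.
\bibitem{K1} Z. Kosloff, S. Sanadhya, Multidimensional local limit theorem in deterministic systems and an application to non-convergence of polynomial multiple averages, arXiv:2409.05087.
\bibitem{R2} V.V. Ryzhikov, Non-recurrence and divergent $(p(n),q(n))$-averages for deterministic automorphisms, arXiv:2410.11787.
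\bibitem{R3} V.V. Ryzhikov, Spectra and joint dynamics of Poisson suspensions for rank-one automorphisms, arXiv:2411.02024.
\bibitem{K2} Z. Kosloff, S. Sanadhya, Counterexamples to double recurrence for non-commuting deterministic transformations, arXiv:2507.15528.
\bibitem{O} OpenAI, Rokhlin's multiple-mixing problem for one transformation, preprint, 2026, github.com/openai/math.
\bibitem{CFS} I.P. Cornfeld, S.V. Fomin, Ya.G. Sinai, Ergodic Theory, Springer, 1982.
\bibitem{R4} V.V. Ryzhikov, Polynomial rigidity and the spectra of Sidon automorphisms, Sb. Math. 215:7 (2024), 993--1006.
\bibitem{Ro} V.A. Rokhlin, On the fundamental ideas of measure theory, Mat. Sb. 25(67) (1949), 107--150.
\bibitem{P} R. Pavlov, Minimal zero entropy subshifts can be unrestricted along any sparse set, arXiv:2308.08013.
\bibitem{KL} A. Koutsogiannis, A.N. Le, J. Moreira, R. Pavlov, F.K. Richter, Interpolation sets for dynamical systems, arXiv:2401.15339.
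\bibitem{KV} Z. Kosloff, D. Voln\'y, Local limit theorem in deterministic systems, Ann. Inst. Henri Poincar\'e Probab. Stat. 58 (2022), 548--566.
\bibitem{M} I. Meilijson, Mixing properties of a class of skew-products, Israel J. Math. 19 (1974), 266--270.
\end{thebibliography}

\end{document}
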